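\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newenvironment{pf}{\noindent{\sl Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Rt}{\mathtt{Right}}
\newcommand{\Lt}{\mathtt{Left}}

\title{\bf Two Sweeps Solve the 1-fixed-endpoint Path Cover Problem on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{5.5in}{{\bf Abstract:} The 1-fixed-endpoint path cover problem, or 1PC, asks for a partition of the vertices of a graph into as few paths as possible, one of which must end at a prescribed vertex. Asdre and Nikolopoulos proved that it is polynomial on interval graphs, and Li and Wu later obtained a linear-time algorithm. We give a short proof of both results. Two greedy sweeps, one from each side, produce a minimum path cover. If some subpath with the prescribed vertex in its interior has no chord at either endpoint, a counting argument shows that one more path is needed. Otherwise, a three-step recursion moves the prescribed vertex to the end of its path. The algorithm takes $O(n+m)$ time and linear space.

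\bigskip
{\bf Keywords:} interval graphs, path cover, fixed-endpoint path cover, Hamiltonian path, linear-time algorithms.}
\end{center}

\section{Introduction}

\noindent{\bf Framework--Motivation.} A {\it path cover} of a graph $G$ is a set of vertex-disjoint paths that together contain all its vertices. We write $\lambda(G)$ for the least size of such a set. On interval graphs, a greedy left-to-right sweep attains $\lambda(G)$ \cite{AR,Dam,MMS}. Damaschke \cite{Dam} asked whether Hamiltonian paths in these graphs can still be found efficiently when one endpoint (1HP) or both endpoints (2HP) are prescribed. The difficulty is that a path starting in the middle of the interval model may have to change direction many times. The first question is a special case of the following problem.

\medskip\noindent Problem 1PC: The input is a graph $G$ with a {\it terminal} vertex $t$. A {\it 1PC} is a path cover in which $t$ is an endpoint of its path. The task is to find a 1PC of the least possible size, denoted by $\lambda_t(G)$.

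\head{Contribution.} The main theorem of Asdre and Nikolopoulos \cite[Theorem~4.2]{AN} states that a minimum 1PC of an interval graph on $n$ vertices can be computed in $O(n^2)$ time; their algorithm uses linear space. We give a new proof, which yields the bound $O(n+m)$ for a graph with $m$ edges.

Cutting a path next to $t$ shows that $\lambda_t(G)$ is either $\lambda(G)$ or $\lambda(G)+1$. We show that the value can be read off one fixed ordering of the vertices. It is $\lambda(G)+1$ exactly when some segment of the ordering is a path through $t$ whose endpoints differ from $t$ and both have degree one in the subgraph induced by the segment. Each direction takes one lemma. The only result used without proof is that an interval model can be found in linear time.

\head{Related Work.} The algorithm of \cite{AN} adds vertices one at a time and repairs the cover by several operations. Its proof is a long case analysis, which compares the endpoints of the current cover with those of every other minimum 1PC. No such invariant is needed here. (We refer to the arXiv version of \cite{AN}; the journal version is quoted in \cite{BFG} with the bound $O(n^3)$.) The bound $O(n+m)$, and the idea of approaching the 1PC problem through greedy vertex orderings, are due to Li and Wu \cite{LW17}, whose paper runs to thirty pages. What we offer is a short argument for their bound; we have not compared the two proofs lemma by lemma.

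Our tools are classical. The sweep comes from Arikati and Pandu Rangan \cite{AR} and from Manacher, Mankus and Smith \cite{MMS}; see also Keil \cite{Keil} and Damaschke \cite{Dam}. Lemma~2.2 is a form of the decomposition into ``covers and islands'' of \cite{MMS}, an account of which is given in \cite{CL}. Hung and Chang \cite{HC} use separators of this kind to certify minimum path covers. The edge exchange in our recursion is P\'osa's rotation \cite{Posa}. The loop that applies it closes up a path whose vertices have forward chords, an idea found in the Hamiltonian circuit algorithm of \cite{MMS} and in the thick orderings of Li and Wu \cite{LW15}.

\head{Road Map.} Section~2 proves the facts about sweeps that we need. Section~3 gives the algorithm, and Section~4 its analysis. Section~5 derives a consequence for convex graphs, and Section~6 contains closing remarks.

\section{Theoretical Framework}

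Graphs are finite and simple, and $G[U]$ is the subgraph induced by $U$. A path with one vertex has that vertex as both of its endpoints.

\subsection{Structural Properties of Interval Graphs}

Each vertex $v$ of an interval graph $G$ is represented by an interval $[\ell(v),r(v)]$, and two vertices are adjacent when their intervals meet. We take the $2n$ interval ends to be the integers $1,\ldots,2n$. To obtain such a model, use the $O(n+m)$-time algorithm of Booth and Lueker \cite{BL}, which orders the maximal cliques so that those containing any given vertex are consecutive. Then visit the cliques in order, first opening the intervals that begin at a clique and then closing those that finish there.

We write $u\prec v$ if $r(u)<\ell(v)$, and use the same symbol for sets when the relation holds for all their members. The relation is transitive, and distinct vertices $u,v$ are adjacent if and only if neither $u\prec v$ nor $v\prec u$. A sequence $(x_1,x_2,\ldots)$ of distinct vertices is {\it monotone} if there are no indices $g<h$ with $x_h\prec x_g$. Thus, in a monotone sequence,
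\[
\text{for } g<h, \text{ either } x_gx_h\in E(G) \text{ or } x_g\prec x_h .
\]
A {\it break} of a sequence is a pair of consecutive nonadjacent vertices. The breaks cut the sequence into paths, called its {\it runs}.

\subsection{Sweeps and Path Covers}

The {\it left sweep} of a set $U\subseteq V(G)$ lists $U$ as follows. If the vertex listed last has unlisted neighbors in $U$, the one with the smallest $r$ comes next. Otherwise, and at the start, the unlisted vertex with the smallest $r$ comes next.

The {\it right sweep} is defined with ``largest $\ell$'' in place of ``smallest $r$''. The statements below have mirror images for right sweeps, obtained by reflecting the line. In particular, the reverse of a right sweep is monotone.

\result{Lemma 2.1}{A left sweep $(x_1,x_2,\ldots)$ is monotone. Moreover, if $g<h$ and $x_g\not\prec x_h$, then $x_gx_{g+1}\in E(G)$ and $r(x_{g+1})\le r(x_h)$.}

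\begin{pf}
Suppose that $x_h\prec x_g$ with $g<h$, and take $g$ least. As $r(x_h)<r(x_g)$, the vertex $x_g$ was chosen as a neighbor of $x_{g-1}$. Hence $r(x_h)<\ell(x_g)<r(x_{g-1})$, so $x_{g-1}\not\prec x_h$. Also $x_h\not\prec x_{g-1}$, by the choice of $g$. So $x_h$ is a neighbor of $x_{g-1}$ and would have been preferred to $x_g$, a contradiction. In the second statement, monotonicity makes $x_h$ a neighbor of $x_g$, so it was a candidate when $x_{g+1}$ was chosen.
\end{pf}

\result{Lemma 2.2}{Every nonempty prefix $(x_1,\ldots,x_i)$ of a left sweep can be cut into paths $C_1\prec C_2\prec\cdots\prec C_c$, called islands, and single vertices, called links, so that:
\begin{itemize}
\item[(i)] the prefix begins with $C_1$ and finishes with $C_c$, and $C_g$ is separated from $C_{g+1}$ either by a break alone or by one link and no break;
\item[(ii)] the last vertex of each island has the largest $r$ in that island.
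\end{itemize}
In particular, the number of islands is the number of links plus the number of runs of the prefix.}

\begin{pf}
We use induction on $i$. Let $C=(x_h,\ldots,x_i)$ be the longest final segment of the prefix that has no break and in which $x_i$ has the largest $r$. If $h=1$, it is the only island. If $(x_{h-1},x_h)$ is a break, then $x_{h-1}\prec C$ by Lemma~2.1, and we append $C$ to the decomposition of $(x_1,\ldots,x_{h-1})$.

Otherwise $r(x_{h-1})>r(x_i)$. So $x_{h-1}$ was chosen as a neighbor of $x_{h-2}$, and Lemma~2.1 gives $x_{h-2}\prec C$. We append the link $x_{h-1}$ and the island $C$ to the decomposition of $(x_1,\ldots,x_{h-2})$. In both cases, (ii) shows that the whole preceding island lies to the left of $C$.
\end{pf}

\result{Corollary 2.1}{The runs of a left or right sweep of $U$ form a minimum path cover of $G[U]$. Hence no ordering of $U$ has fewer breaks.}

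\begin{pf}
Apply Lemma~2.2 to the whole sweep, and let it have $\rho$ runs and $s$ links. Deleting the links from a cover by $\mu$ paths leaves at most $\mu+s$ paths. These cover $\rho+s$ pairwise nonadjacent islands, so $\mu\ge\rho$.
\end{pf}

\section{The Algorithm}

Let $\pi$ be the left sweep of $V(G)$, and let $R$ be the set of vertices that come after $t$ in $\pi$. Keep $\pi$ up to and including $t$, and continue with the reverse of the right sweep of $R$. Call the resulting ordering
\[
\sigma=(v_1,\ldots,v_n), \qquad t=v_k .
\]
It is monotone by Lemma~2.1, since only pairs inside $R$ have been reordered. Let $P=(v_p,\ldots,v_q)$ be the run of $\sigma$ that contains $t$.

For $p\le i<k<j\le q$ we record the shortest forward chord of $P$ at $v_i$ and the shortest backward chord at $v_j$:
\begin{align*}
f(i)&=\min\bigl(\{h: i+2\le h\le q,\ v_iv_h\in E(G)\}\cup\{q+1\}\bigr),\\
b(j)&=\max\bigl(\{g: p\le g\le j-2,\ v_gv_j\in E(G)\}\cup\{p-1\}\bigr).
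\end{align*}
Such a pair $(i,j)$ is {\it blocking} if $f(i)>j$ and $b(j)<i$. Equivalently, both $v_i$ and $v_j$ have degree one in $G[\{v_i,\ldots,v_j\}]$.

\bigskip\noindent{\it Algorithm Two\_Sweep\_1PC}

\noindent{\it Input:} an interval graph $G$ and a vertex $t$;

\noindent{\it Output:} a minimum 1PC of $G$;
\begin{enumerate}
\item Compute $\sigma$, $P$, $f$ and $b$.
\item If there is a blocking pair, return the runs of $\sigma$, with $P$ cut in two just after $t$.
\item Otherwise, return the runs of $\sigma$ with $P$ replaced by $\Rt(p,q)$ if $f(g)\le q$ for all $p\le g<k$, and by $\Lt(p,q)$ if not.
\end{enumerate}

For $i\le k\le j$, the procedure $\Rt(i,j)$ builds a path from $v_j$ to $t$ with vertex set $\{v_i,\ldots,v_j\}$.

\bigskip\hrule\medskip
\noindent $\Rt(i,j)$
\begin{itemize}
\item[(a)] If $j=k$, return $(t)$.
\item[(b)] If $f(g)<j$ for all $i\le g<k$, return $v_j$ followed by $\Rt(i,j-1)$.
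\item[(c)] Let $g$ be least with $i\le g<k$ and $f(g)=j$. Set $Q:=(v_i,\ldots,v_{g+1})$ and $e:=i$.\\
While $e<g$: set $h:=f(e)$, replace the edge $v_{h-1}v_h$ of $Q$ by $v_ev_h$, and set $e:=h-1$.\\
Return the union of the edge $v_jv_g$, the path $Q$ and the path $\Lt(g+1,j-1)$.
\end{itemize}
\hrule\bigskip

The procedure $\Lt(i,j)$ builds a path from $v_i$ to $t$ on the same vertices. It is the mirror image of $\Rt$: read $P$ backwards, and exchange $f$ with $b$ and $\Rt$ with $\Lt$. For instance, its step (c) takes the largest $h$ with $k<h\le j$ and $b(h)=i$, and calls $\Rt(i+1,h-1)$.

As an example, let $v_1,\ldots,v_7$ be
\[
[1,3],\ [2,14],\ [4,7],\ [5,9],\ [8,10],\ [6,13],\ [11,12],
\]
with $t=v_5$. This is the ordering $\sigma$, and it is a single run. The values of $f$ are $8,4,6,6$ and those of $b$ are $4,2$, so no pair is blocking. The call $\Lt(1,7)$ returns the spiral $(v_1,v_2,v_7,v_6,v_3,v_4,v_5)$.

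\section{Correctness and Time Complexity}

Write $\lambda=\lambda(G)$. We first check that the second sweep has not increased the number of paths.

\result{Lemma 4.1}{The ordering $\sigma$ has $\lambda$ runs.}

\begin{pf}
By Corollary~2.1, $\pi$ has $\lambda$ runs and no ordering has fewer. So we may assume $R\ne\emptyset$, and it suffices to show that $\tau=(t,v_{k+1},\ldots,v_n)$ has no more breaks than the part of $\pi$ from $t$ onwards. If $tv_{k+1}\in E(G)$, this follows from Corollary~2.1 applied to $R$.

Otherwise $t\prec v_{k+1}$. The right sweep of $R\cup\{t\}$ agrees with that of $R$ until it lists $t$. By the mirror image of Lemma~2.1, it lists $t$ after $v_{k+1}$, which is the last vertex of the right sweep of $R$. Hence it is the reverse of $\tau$, and we apply Corollary~2.1 to $R\cup\{t\}$.
\end{pf}

\result{Lemma 4.2}{If there is no blocking pair, then Step 3 replaces $P$ by a path on the same vertices with $t$ as an endpoint.}

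\begin{pf}
Let $p\le i\le k\le j\le q$. Call $\Rt(i,j)$ {\it legal} if $f(g)\le j$ for all $i\le g<k$, and call $\Lt(i,j)$ {\it legal} if $b(h)\ge i$ for all $k<h\le j$. The call in Step~3 is legal: if $f(g)=q+1$ for some $g$, then $b(h)\ge g\ge p$ for all $k<h\le q$, because $(g,h)$ is not blocking.

We show by induction on $j-i$ that a legal call returns the path specified in Section~3. The argument uses only that $P$ is a monotone path without blocking pairs, so by symmetry we need only treat $\Rt(i,j)$. In case (a) we have $i=k$, since otherwise $f(k-1)>k=j$ would violate legality. In case (b) the inner call is legal, and $v_jv_{j-1}$ is an edge.

In case (c), the index $g$ exists by legality, and $v_jv_g$ is an edge. Let $k<h<j$. Since $f(g)>h$, the vertex $v_h$ is not adjacent to $v_g$; as $(g,h)$ is not blocking, $b(h)\ge g+1$. So $\Lt(g+1,j-1)$ is legal, and it returns a path from $v_{g+1}$ to $t$ on $\{v_{g+1},\ldots,v_{j-1}\}$. It remains to show that the loop turns $Q$ into a path from $v_g$ to $v_{g+1}$.

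We claim that $f(e)\le g+1$ for all $i\le e<g$. If not, the choice of $g$ gives $g+2\le f(e)<j=f(g)$. Then $v_g\prec v_{f(e)}$, and
\[
\ell(v_{g+1})<r(v_g)<\ell(v_{f(e)})<r(v_e).
\]
By monotonicity $v_e$ is adjacent to $v_{g+1}$, so $f(e)\le g+1$ after all.

The loop now maintains the following invariant: $Q$ is a path on $\{v_i,\ldots,v_{g+1}\}$ that starts at $v_e$ and finishes with $v_{e+1},\ldots,v_{g+1}$. Indeed, if $e<g$, then $h=f(e)$ satisfies $e<h-1\le g$. So $v_{h-1}v_h$ is an edge of this final segment. Replacing it by $v_ev_h$ gives a path that starts at $v_{h-1}$ and finishes with $v_h,\ldots,v_{g+1}$. The index $e$ increases, and the loop stops with $e=g$.
\end{pf}

\result{Lemma 4.3}{If there is a blocking pair, then $\lambda_t(G)>\lambda$.}

\begin{pf}
Let $(i,j)$ be blocking. Apply Lemma~2.2 to the prefix $(v_1,\ldots,v_i)$ of $\pi$, and its mirror image to the prefix $(v_n,\ldots,v_j)$ of the right sweep of $R$. This gives {\it left} and {\it right} islands and, in all, $s$ links. The run $P$ is counted on both sides, so by Lemma~4.1 there are $s+\lambda+1$ islands. Let $D$ be their union, and note that $t\notin D$.

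Vertices of left islands have $r\le r(v_i)$, and vertices of right islands have $\ell\ge\ell(v_j)$. Since the pair is blocking, $v_i\prec v_j$, and $v_i\prec v_h\prec v_j$ whenever $i+2\le h\le j-2$. Therefore the islands are pairwise nonadjacent, and all neighbors of $D$ outside $D$ lie in
\[
S=\{\text{links}\}\cup\{v_{i+1},v_{j-1}\}.
\]

Suppose that $\mathcal Q$ is a 1PC with $\lambda$ paths. Its restriction to $D$ consists of $d\ge s+\lambda+1$ paths. Each of their $2d$ endpoints either is an endpoint in $\mathcal Q$ or is continued by an edge of $\mathcal Q$ into $S$. At most $2\lambda-1$ are of the first kind, because $t\notin D$. So the number $M$ of edges of $\mathcal Q$ between $S$ and $D$ satisfies
\[
2s+4\ \ge\ 2|S|\ \ge\ M\ \ge\ 2d-(2\lambda-1)\ \ge\ 2s+3 .
\]
Call a vertex of $S$ {\it full} if two edges of $\mathcal Q$ join it to $D$. The inequalities show that
\begin{itemize}
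\item[(1)] $|S|=s+2$; hence $i+1<j-1$, and so $v_{i+1}\prec v_j$ and $v_i\prec v_{j-1}$;
\item[(2)] $d=s+\lambda+1$; hence each island is the vertex set of a subpath of $\mathcal Q$;
\item[(3)] at most one vertex of $S$ is not full.
\end{itemize}

We claim that $v_{i+1}$ or some left link is not full. This is clear if $v_{i+1}=t$, so assume otherwise. Let $C_1,\ldots,C_c$ be the left islands, and let $w_g$ be the vertex that follows $C_g$ in its run of $\sigma$, if there is one. Thus $w_c=v_{i+1}$, and the other $w_g$ are the left links. Take the least $a$ such that $w_a,\ldots,w_c$ all exist and satisfy $w_g\prec v_j$. By (1), $a\le c$.

The vertices $w_a,\ldots,w_c$ have no neighbor in a right island. Nor does any of them, say $w_h$, have a neighbor in an island $C_g$ with $g<a$. For then the last vertex $x$ of $C_{a-1}$ would satisfy $x\not\prec w_h$. By Lemma~2.1, $w_{a-1}$ would exist and $r(w_{a-1})\le r(w_h)<\ell(v_j)$, contrary to the choice of $a$.

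So if the $N=c-a+1$ vertices $w_a,\ldots,w_c$ were all full, $\mathcal Q$ would have $2N$ edges between them and the $N$ islands $C_a,\ldots,C_c$. Contracting the subpaths given by (2) would produce a forest with $2N$ vertices and $2N$ edges. This is impossible, and the claim follows.

Likewise, $v_{j-1}$ or some right link is not full. This is clear if $v_{j-1}=t$. Otherwise $v_{j-1}$ belongs to the right sweep of $R$, and the mirror argument applies. By (1) we have found two distinct vertices of $S$ that are not full, contradicting (3).
\end{pf}

\result{Theorem 4.1}{Algorithm Two\_Sweep\_1PC returns a minimum 1PC of $G$. Its size is $\lambda(G)+1$ if there is a blocking pair, and $\lambda(G)$ otherwise.}

\begin{pf}
By Lemma~4.1, Step~2 returns a 1PC with $\lambda+1$ paths, which is minimum by Lemma~4.3. By Lemmas~4.1 and~4.2, Step~3 returns a 1PC with $\lambda$ paths, and no path cover is smaller.
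\end{pf}

We turn to the running time. A sweep scans each adjacency list once, and finds the first vertex of each run by advancing a pointer in the sorted list of interval ends. Another scan of the adjacency lists gives $f$ and $b$. So Step~1 takes $O(n+m)$ time. In $O(n)$ further time we tabulate
\[
F(i)=\max\{f(g): i\le g<k\},\qquad B(j)=\min\{b(h): k<h\le j\},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. A blocking pair exists if and only if $B(f(i)-1)<i$ for some $p\le i<k$, so Step~2 takes $O(n)$ time.

In Step~3 we store a path by recording the neighbors of each vertex on it, so that an edge is added or removed in constant time. The test in (b) is $F(i)<j$, and its mirror image is $B(j)>i$. In (c), finding $g$ by a scan from $i$ and running the loop take $O(g-i+1)$ time, and $v_i,\ldots,v_g$ take no part in the inner call. Each recursive step thus takes time proportional to the number of vertices it removes from the segment, and Step~3 takes $O(n)$ time. Once the model is known, only a constant number of arrays of length $O(n)$ are stored besides the graph. This proves the main theorem.

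\result{Theorem 4.2}{Given an interval graph $G$ with $n$ vertices and $m$ edges and a vertex $t$, a minimum 1PC of $G$ with terminal $t$ can be found in $O(n+m)$ time, hence in $O(n^2)$ time, and in linear space. The same bounds hold for the 1HP problem.}

\section{Related Results on Convex Graphs}

A bipartite graph $H=(X,Y;E)$ is {\it $X$-convex} if $X$ has an ordering, which we take as given, in which the neighbors of each $y\in Y$ are consecutive. Following \cite{AN}, we combine Theorem~4.2 with a reduction of M\"uller \cite{Mul}.

\result{Corollary 5.1}{The 1HP problem with terminal $t$ on an $X$-convex graph with $n$ vertices can be solved in $O(n^2)$ time if $|X|=|Y|+1$, or if $|X|=|Y|$ and $t\in Y$.}

\begin{pf}
Join two vertices of $Y$ whenever they have a common neighbor. The result is an interval graph $H'$ in which $X$ is represented by distinct points. Since $X$ is independent, either hypothesis forces a Hamiltonian path of $H'$ that starts at $t$ to alternate between $X$ and $Y$. Such a path lies in $H$, so it suffices to solve the problem on $H'$.
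\end{pf}

\section{Concluding Remarks}

The two halves of the proof need different things from the ordering. The construction in Lemma~4.2 works for every monotone path without a blocking pair. The lower bound in Lemma~4.3 needs islands on both sides of the terminal, and this is the only reason for the second sweep. With two terminals there is also a stretch between them, for which neither direction of sweeping is the evident choice. We leave open whether an obstruction as simple as a blocking pair governs the 2HP problem.

\begin{thebibliography}{99}
\small

\bibitem{AR} S.R. Arikati and C. Pandu Rangan, Linear algorithm for optimal path cover problem on interval graphs, {\it Inform. Process. Lett.} 35 (1990) 149--153.

\bibitem{AN} K. Asdre and S.D. Nikolopoulos, The 1-fixed-endpoint path cover problem is polynomial on interval graphs, arXiv:0806.4372 (2008); journal version in {\it Algorithmica} 58 (2010) 679--710.

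\bibitem{BL} K.S. Booth and G.S. Lueker, Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms, {\it J. Comput. System Sci.} 13 (1976) 335--379.

\bibitem{BFG} H. Broersma, J. Fiala, P.A. Golovach, T. Kaiser, D. Paulusma and A. Proskurowski, Linear-time algorithms for scattering number and Hamilton-connectivity of interval graphs, arXiv:1301.5953 (2013).

\bibitem{CL} A. \'Custi\'c and S. Lendl, On streaming algorithms for the Steiner cycle and path cover problem on interval graphs and falling platforms in video games, arXiv:1802.08577 (2018).

\bibitem{Dam} P. Damaschke, Paths in interval graphs and circular arc graphs, {\it Discrete Math.} 112 (1993) 49--64.

\bibitem{HC} R.-W. Hung and M.-S. Chang, Linear-time certifying algorithms for the path cover and Hamiltonian cycle problems on interval graphs, {\it Appl. Math. Lett.} 24 (2011) 648--652.

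\bibitem{Keil} J.M. Keil, Finding Hamiltonian circuits in interval graphs, {\it Inform. Process. Lett.} 20 (1985) 201--206.

\bibitem{LW15} P. Li and Y. Wu, Spanning connectedness and Hamiltonian thickness of graphs and interval graphs, {\it Discrete Math. Theor. Comput. Sci.} 16, no.~2 (2015).

\bibitem{LW17} P. Li and Y. Wu, A linear time algorithm for the 1-fixed-endpoint path cover problem on interval graphs, {\it SIAM J. Discrete Math.} 31 (2017) 210--239.

\bibitem{MMS} G.K. Manacher, T.A. Mankus and C.J. Smith, An optimum $\Theta(n\log n)$ algorithm for finding a canonical Hamiltonian path and a canonical Hamiltonian circuit in a set of intervals, {\it Inform. Process. Lett.} 35 (1990) 205--211.

\bibitem{Mul} H. M\"uller, Hamiltonian circuits in chordal bipartite graphs, {\it Discrete Math.} 156 (1996) 291--298.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, {\it Discrete Math.} 14 (1976) 359--364.

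\end{thebibliography}

\end{document}
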